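\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{array}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\EFO}{\mathrm{EFO}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Prior-Free Auctions with a Common Budget:\\ The Optimal Large-Market Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

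\begin{document}
\maketitle

\begin{abstract}
We study how closely a truthful position auction can approximate the best
envy-free welfare when agents have a common budget and the designer has no
prior. The best known ratio is $e/(e-1)\approx1.582$, and the tight ratio has
been posed as an open question. We consider two supply regimes. With arbitrary
supply, an ascending auction that adds a rising allocation floor to clinching
achieves the ratio $1.52$ in every position environment. With large supply, we
determine the tight ratio: as the number of units grows, it converges to an
explicit constant $\gamma\approx1.1416$. This constant is the worst-case loss
from ironing for two objectives at once, the welfare of the market and the
allocation of its highest bidder. Random sampling attains it in the limit, and
no truthful mechanism does better at any supply. For small supply, the tight
ratio lies between $\gamma$ and $1.52$, and its exact value remains open.
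\end{abstract}

\section{Introduction}\label{sec:introduction}

Advertising slots, licenses, and computing capacity are often sold to buyers
whose ability to pay falls short of their willingness to pay. A budget limits
how much a buyer can reveal about her value. Once several buyers are prepared
to spend everything they have, prices no longer separate them, and the seller
must ration. She can ration early, among many buyers at a low price, or late,
among a few buyers at a high price. Early rationing uses up supply, while late
rationing uses up budgets. The choice is especially delicate when the seller
does not know the distribution of values.

The prior-free analysis of this problem begins with
\citet{DevanurHaHartline2013}. They compare a mechanism with the highest
welfare of any envy-free outcome that respects the budget, and they show that
the clinching auction is a $2$-approximation in every position environment.
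Recently, \citet{Ha2026} improves the ratio to $e/(e-1)\approx1.582$ by
averaging clinching auctions over virtual budgets. He also shows that the ratio
of his mechanism is at least $1.569$.

These papers show that a constant share of envy-free welfare is always within
reach, but they do not identify the best share. \citet{Ha2026} closes by asking
for the tight ratio among all incentive-compatible, individually rational, and
budget-respecting position auctions. To our knowledge, no lower bound for this
class has been available, and it has not been known whether the ratio tends to
one in large markets.

This paper answers the question when supply is large and narrows the answer
for every supply. We distinguish two regimes. Under \emph{arbitrary supply}, the
position weights are unrestricted. Under \emph{large supply}, the $K$ best
positions are identical for some large $K$, as in an auction of many identical
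units.

Our first result concerns arbitrary supply. Clinching sells only what the
remaining rivals cannot absorb, so it may charge a high price for units that
could have been rationed cheaply. We correct this with a \emph{floor}. At each
price, the auction computes the best envy-free bundle for an agent whose value
equals that price. Once the surplus from this bundle is a large enough fraction
of the budget, all remaining agents must hold a fixed fraction of the bundle.
The resulting auction is truthful and envy-free, and its ratio is $1.52$.

Our second set of results determines the optimal ratio with large supply. It is
\begin{equation}\label{eq:gamma}
\gamma
:=1+\sup_{a>0,\ \tau>0}\ \frac{a}{1+a}
\left[\frac{1}{1+a\tau}-\frac{1}{(1+a)e^{\tau}-a}\right]
\approx1.1416 .
\end{equation}
The terms offered to an agent cannot depend on her own value. In a large market,
one price schedule must therefore serve two purposes: it must produce high
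welfare for the bulk of the market, and it must give a large allocation to any
single agent who turns out to have an enormous value. Each purpose alone is
served by ironing, but the two solutions spend the budget at different ranks.
We prove that one schedule always attains a $1/\gamma$ share of both optima.
Random sampling turns this schedule into a truthful mechanism whose ratio tends
to $\gamma$. Conversely, no truthful mechanism has a ratio below $\gamma$ for
all market sizes, whatever the supply. We do not determine the tight ratio for
a fixed small supply, such as a single item.

The results carry two lessons. First, it pays to sell part of the supply before
clinching requires it, because cheap early sales preserve budgets for later.
Second, a large market does not remove the cost of incentives. Sampling reveals
the demand curve, but it cannot reveal whether one more agent has an
exceptional value.

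\paragraph{Related literature.}

Our paper belongs to the literature on auctions with budget-constrained bidders.
\citet{LaffontRobert1996} and \citet{Maskin2000} characterize Bayesian optimal
auctions with a common budget. Clinching is due to \citet{Ausubel2004}. It is
adapted to budgets by \citet{DobzinskiLaviNisan2012} and to polymatroids,
including position environments, by \citet{GoelMirrokniPaesLeme2015}. Our
ascending auction is their procedure with an added floor. As in \citet{Ha2026},
we bound welfare by bounding the total allocation of each group of highest
agents. Other benchmarks are studied by \citet{DobzinskiPaesLeme2014}, who use
liquid welfare, and by \citet{FengHartline2018}, who use the Bayesian optimum.

Our paper also relates to competitive analysis. Random sampling, benchmarks that
require many winners, and lower bounds obtained from a prior all appear in
\citet{GoldbergEtAl2006}. Envy-free benchmarks are developed by
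\citet{DevanurHartlineYan2015}. Our floor follows the threat-based idea in
one-way trading \citep{ElYanivEtAl2001}: trade just enough to be protected
against the worst continuation.

Our techniques come from ironing \citep{Myerson1981} and majorization
\citep{KleinerMoldovanuStrack2021}. We use the fact that a linear objective over
sorted assignments of fixed prizes is bounded by the least concave majorant of
its cumulative coefficients; see \citet{DevanurHartlineYan2015} and
\citet[Theorem~1]{LiuLu2026}. \citet{DevanurHaHartline2013} combine this ironing
with a multiplier on the budget. The new step here is to divide one multiplier
and one majorant between two objectives.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:arbitrary} treats
arbitrary supply, Section~\ref{sec:large} treats large supply, and
Section~\ref{sec:conclusion} concludes. Proofs are collected in the Appendix.

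\section{Model}\label{sec:model}

\subsection{Agents, positions, and the budget}

We use the model of \citet{DevanurHaHartline2013} and \citet{Ha2026}. There are
$n$ risk-neutral agents with private values $v_i\geq0$ and a common public budget
$B>0$. We index agents so that $v_1\geq\cdots\geq v_n$, breaking ties by a fixed
priority order, and we set $v_j=0$ for $j>n$. Positions have weights
$w_1\geq\cdots\geq w_n\geq0$ with $w_1>0$, and $w_j=0$ for $j>n$. Let
$W_j=\sum_{i\leq j}w_i$ and $\Delta_j=w_j-w_{j+1}$. An allocation
$\bx\in\R^n_+$ is \emph{feasible} if every set of $j$ agents receives at most
$W_j$ in total. In a \emph{$k$-unit environment}, the first $k$ weights equal one
and the others equal zero.

A mechanism maps reports measurably to a feasible allocation and to payments
$p_i\in[0,B]$. Allocations are expected quantities, and payments are
deterministic. Agent $i$ obtains $v_ix_i-p_i$. We call a mechanism
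\emph{truthful} if reporting one's value is a dominant strategy and yields
nonnegative utility.

\subsection{The envy-free benchmark}

For a sorted allocation $x_1\geq\cdots\geq x_n$, with $x_{n+1}=0$, the least
envy-free payment of the highest agent is
\[
\pi(\bx)=\sum_{j=1}^{n}v_{j+1}(x_j-x_{j+1}).
\]
Let $\Xcal(\bv)$ be the set of sorted feasible allocations with $\pi(\bx)\leq B$.
The benchmark is
\[
\EFO(\bv)=\max_{\bx\in\Xcal(\bv)}\sum_{i=1}^nv_ix_i .
\]
A mechanism has \emph{ratio} $r$ if its welfare $\sum_iv_ix_i$ is at least
$\EFO(\bv)/r$ at every profile. We write $\EFO_K(\bv)$ for the same maximum under
the additional restriction $x_1=\cdots=x_K$. Thus,
$\EFO_K\leq\EFO_1=\EFO$.

\subsection{Rank notation and schedules}

For real $q\geq0$, define the price and the cumulative value at rank $q$ by
\[
v(q)=v_{\lfloor q\rfloor+1},
\qquad
S(q)=\int_0^qv(z)\dd z .
\]
Let $W(\cdot)$ be the linear interpolation of $W_0=0,W_1,W_2,\ldots$. It is
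concave and nondecreasing.

\begin{definition}[Schedule]\label{def:schedule}
A \emph{schedule} is a finitely supported nonnegative measure $y$ on
$[0,\infty)$. Its top allocation, top payment, and welfare are
\[
T(y)=\int\dd y,
\qquad
P(y)=\int v(q)\dd y(q),
\qquad
Z(y)=\int S(q)\dd y(q).
\]
It is \emph{admissible} if $T(y)\leq w_1$, $P(y)\leq B$, and
$\int\min\{q,z\}\dd y(q)\leq W(z)$ for all $z\geq0$.
\end{definition}

An atom at $q$ is an increment of service sold to the $q$ highest agents at the
unit price $v(q)$. A sorted allocation $\bx$ corresponds to the schedule with
atoms $y_j=x_j-x_{j+1}$ at $j=1,\ldots,n$. For this schedule, $T(y)=x_1$,
$P(y)=\pi(\bx)$, and $Z(y)=\sum_iv_ix_i$, and $y$ is admissible exactly when
$\bx\in\Xcal(\bv)$. An atom at zero is an offer to an agent of negligible size
who outranks everyone else.

\section{An improved auction with arbitrary supply}\label{sec:arbitrary}

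\subsection{Envy-free surplus and the floor}

Fix
\[
c=\frac{13}{25},
\qquad
\rho=\frac1{1+c}=\frac1{1.52}.
\]
For $t\geq0$, define
\begin{equation}\label{eq:u}
u(t)=\max_{\bx\in\Xcal(\bv)}\bigl\{tx_1-\pi(\bx)\bigr\}
=\max_{\bx\in\Xcal(\bv)}\sum_{j=1}^n(t-v_{j+1})(x_j-x_{j+1}).
\end{equation}
This is the largest surplus that the top bundle of an envy-free outcome can give
to an agent with value $t$. The function $u$ is convex, increasing, and piecewise
linear, with $u(0)=0$. Deleting an increment $x_j-x_{j+1}$ keeps an allocation in
$\Xcal(\bv)$, so increments with price $v_{j+1}\geq t$ are never needed in
\eqref{eq:u}. Hence the restriction of $u$ to $[0,t]$ depends only on $n$ and the
values strictly below $t$. An ascending auction knows these values when its price
reaches $t$.

The \emph{floor} is the nondecreasing function
\begin{equation}\label{eq:floor}
f(t)=
\begin{cases}
0,&u(t)\leq cB,\\
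\rho\,u'_-(t),&u(t)>cB,
\end{cases}
\end{equation}
where $u'_-$ is the left derivative. The floor tracks a different envy-free
allocation at each price, so it is not obvious that the supply can cover it. The
following result shows that it can.

\begin{lemma}[Feasibility of the floor]\label{lem:floor}
For every profile and every $m\leq n$, we have $\sum_{i=1}^mf(v_i)\leq W_m$.
\end{lemma}

\subsection{Clinching with a floor}

The price $t$ rises from zero. In \emph{stage} $\ell=n,n-1,\ldots,1$, agents
$1,\ldots,\ell$ are active and $t$ moves from $v_{\ell+1}$ to $v_\ell$. A stage may
have length zero. Let $R_\ell=W_n-\sum_{i>\ell}x_i$ be the supply not taken by
agents who have left. Every active agent holds
\begin{equation}\label{eq:clock}
X_\ell(t)=\max\bigl\{x_{\ell+1},\ f(t),\ R_\ell-W_{\ell-1},\
R_\ell-(\ell-1)A(t)\bigr\},
\end{equation}
where
\[
A(t)=\frac{B+U(t)}{t},
\qquad
U(0)=0,
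\qquad
U'(t)=X_\ell(t)\ \text{ a.e.\ in stage }\ell .
\]
The function $U$ is continuous across stages. We set $A(0)=\infty$ and read the
last term of \eqref{eq:clock} as $R_1$ when $\ell=1$.\footnote{The differential
equation has a unique solution. Its right side is Lipschitz in $U$ away from
$t=0$, and for $\ell\geq2$ the last term of \eqref{eq:clock} is negative near
$t=0$.} At the end of stage $\ell$, agent $\ell$ leaves with
\[
x_\ell=X_\ell(v_\ell),
\qquad
p_\ell=v_\ell x_\ell-U(v_\ell).
\]

Here $U(t)$ is the utility of an agent with value $t$, and $A(t)$ is what an
active agent would hold if she spent her remaining budget at the current price.
The first term of \eqref{eq:clock} says that sales are final. The last two terms
are the clinching conditions: an agent receives whatever her rivals cannot use or
cannot afford. The second term is the floor.

\begin{theorem}[Arbitrary supply]\label{thm:clock}
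In every position environment, clinching with the floor \eqref{eq:floor} is
feasible, respects the budget, and is truthful and envy-free. For every
$\bx^*\in\Xcal(\bv)$ and every $j\leq n$, its allocation satisfies
\[
\sum_{i=1}^jx_i\geq\rho\sum_{i=1}^jx_i^* .
\]
In particular, its ratio is at most $1.52$.
\end{theorem}

For an example, let there be one item and $n\geq5$ agents. One agent has a very
high value, and the others have value $nB$. The benchmark gives the high agent
about $2/n$: an almost free equal share, and an increment $1/n$ bought with her
whole budget. Ordinary clinching waits until the price is close to $nB$ and gives
her about $1/n$. In our auction, $u(t)=t/n$ for $t\leq nB$, so every agent buys
$\rho/n$ at the price $cnB$. The high agent spends the rest of her budget at the
price $nB$ and ends with $2\rho/n\approx1.32/n$.

\para{Why the auction works.}
Since active agents hold at least the floor, $U(t)\geq\rho(u(t)-cB)$, and hence
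$A(t)\geq\rho(u(t)+B)/t$. By \eqref{eq:u}, the right side is at least $\rho x_1^*$
for every $\bx^*\in\Xcal(\bv)$. An agent can therefore always afford a $\rho$ share
of the best top allocation. Lemma~\ref{lem:floor} ensures that this share is still
in stock, and the clinching conditions ensure that no supply is wasted when agents
leave.

\section{The optimal ratio with large supply}\label{sec:large}

We first solve a problem without incentives: find one schedule that is good for
both welfare and the top allocation. We then show that the loss in this problem
bounds the performance of every truthful mechanism, and that sampling attains the
bound as supply grows. The decimal value in \eqref{eq:gamma} comes from numerical
maximization and is not used in the proofs.\footnote{Taking $a=3/4$ and
$\tau=\ln4$ gives $\gamma>1.1415$. Also $\gamma\leq5/4$. Indeed, with $z=e^\tau-1$,
the maximand in \eqref{eq:gamma} is at most $az/[(1+a\tau)(1+z+az)]$. Since
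$\tau(1+z)\geq z$, the denominator is at least
$2az+(1+z)+a^2\tau z\geq4az$.}

\subsection{Ironing with two objectives}

Let $T^*$ and $Z^*$ be the largest top allocation and the largest welfare among
admissible schedules. The weighted objective $aT+Z$ is the welfare of a market
with one extra agent who has negligible size and total value $a$. It is maximized
by ironing.

\begin{lemma}[Ironing with a budget]\label{lem:ironing}
\leavevmode
\begin{enumerate}
\item[(i)] For every admissible schedule, there is an admissible schedule on
$\{0,\ldots,n\}$ with the same $T$ and $Z$.
\item[(ii)] If $y$ is admissible and supported on $\{0,\ldots,n\}$, and $H$ is
nonnegative, nondecreasing, and concave on $[0,n]$, then
$\int H\dd y\leq\sum_{k=1}^n\Delta_kH(k)$.
\item[(iii)] For every $a\geq0$, there are $\mu\geq0$ and a nonnegative,
nondecreasing, concave function $C$ on $[0,\infty)$ such that
$C(q)\geq a+S(q)-\mu v(q)$ for all $q\geq0$ and
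\[
\max_{y\text{ admissible}}\bigl\{aT(y)+Z(y)\bigr\}
=\mu B+\sum_{k=1}^n\Delta_kC(k).
\]
\end{enumerate}
\end{lemma}

Different weights $a$ lead to different ironed intervals. The following theorem
bounds the resulting conflict uniformly over environments and profiles.

\begin{theorem}[Two-objective ironing]\label{thm:two}
For every position environment, budget, and profile, there is an admissible
schedule $y$ with
\[
T(y)\geq\frac{T^*}{\gamma}
\qquad\text{and}\qquad
Z(y)\geq\frac{Z^*}{\gamma}.
\]
\end{theorem}

The proof has two parts. It first divides the multiplier $\mu$ between the two
objectives, so that each can be ironed separately. It then shows that the two
resulting majorants together fit under $C$. The second part uses the fact that the
price $v$ is the derivative of the cumulative value $S$. A sharp fall in price
would make a wider lottery attractive under the weighted objective as well. Prices
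can therefore fall no faster than a certain exponential curve, and this curve
yields \eqref{eq:gamma}.

For an example, consider a continuum of agents with supply one and budget $0.84$.
A unit mass has value one. Beyond it, the value at rank $q$ is
$1.12-0.28e^{4(q-1)/3}$, which falls from $0.84$ to zero at
$L=1+\frac34\ln4\approx2.04$. Welfare is highest when the supply is sold to the
unit mass at the price $0.84$, so $Z^*=1$. The top allocation is highest when the
supply is spread over everyone for free and the budget is spent at the price one,
so $T^*=1/L+0.84\approx1.33$. Every admissible schedule satisfies
$\frac34T+Z\leq1.75$, whereas $\frac34T^*+Z^*\approx1.998$. The quotient is about
$1.1415$.

\subsection{A lower bound for all mechanisms}

To turn the example into a lower bound, draw values independently from its demand
curve and give each agent a small chance of an enormous value. The benchmark can
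choose its schedule after seeing whether such an agent is present. A truthful
mechanism must offer her the same interim schedule that it offers everyone else.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix a budget $B$, positive weights $w_1\geq\cdots\geq w_r$, an integer $K\geq1$, and
$\gamma'<\gamma$. Let all other weights be zero. If $n$ is large enough, no
truthful mechanism obtains welfare at least $\EFO_K(\bv)/\gamma'$ at every profile.
\end{theorem}

The case $K=1$ is the original benchmark. The theorem covers every supply,
including a single item.

\subsection{Implementation by random sampling}

Suppose that $w_1=\cdots=w_K$, and set
\[
m=\lceil2K^{2/3}\rceil,
\qquad
\Lambda=\Bigl(1+\frac4{\sqrt m}\Bigr)\Bigl(1+\frac{2m}K\Bigr).
\]

\para{Sampling mechanism.}
Assign each agent to one of two halves by a fair coin. Call one half the
\emph{sample} and the other the \emph{market}. Let $b_1\geq b_2\geq\cdots$ be the
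bids in the sample, padded with zeros. Form the estimated profile
\[
\widehat v_j=b_{\max\{m,\lceil j/2\rceil\}},
\qquad j=1,\ldots,2n .
\]
Thus, each sample bid is counted twice, and the highest bids are capped at $b_m$.
By a fixed rule that depends only on $\widehat{\bv}$, select a schedule
$\widehat y$ that satisfies Theorem~\ref{thm:two} for $\widehat{\bv}$, with the same
budget and with the weights padded by zeros. For each atom $q$ of $\widehat y$, let
\[
t(q)=\max\{m,\lfloor q/2\rfloor+1\}.
\]
Every market agent who outranks the $t(q)$th sample agent receives the increment
$\widehat y(\{q\})$ at the unit price $b_{t(q)}=\widehat v(q)$. If the sample has
fewer than $t(q)$ members, all market agents receive it for free. Serve the other
half in the same way, with the roles reversed. Finally, average allocations and
payments over the coins and divide them by $\Lambda$.

\begin{theorem}[Large supply]\label{thm:sampling}
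If $w_1=\cdots=w_K$, the sampling mechanism is feasible, respects the budget, and
is truthful. At every profile, its welfare is at least
\[
\frac{1-13K^{-1/3}}{\gamma}\,\EFO(\bv).
\]
\end{theorem}

Theorems~\ref{thm:clock}, \ref{thm:lower}, and \ref{thm:sampling} together give the
optimal ratio.

\begin{corollary}[Identical units]\label{cor:units}
Let $\Gamma_k$ be the infimum of the ratios that truthful mechanisms can guarantee
in $k$-unit environments for every number of agents. Then
$\gamma\leq\Gamma_k\leq1.52$ for all $k$, and
\[
\Gamma_k=\gamma+O(k^{-1/3})
\qquad\text{as }k\to\infty .
\]
\end{corollary}

The same constant governs every position environment if the benchmark must treat
many top agents alike.

\begin{corollary}[Arbitrary positions]\label{cor:positions}
Fix positive weights $w_1\geq\cdots\geq w_r$, padded with zeros. The best ratio
against $\EFO_K$ that can be guaranteed for every $n\geq\max\{r,K\}$ is
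$\gamma+O(K^{-1/3})$, uniformly in the weights.
\end{corollary}

\subsection{The two regimes compared}

Both mechanisms protect against an agent whose value is far above the others. The
ascending auction learns only the values below its current price, so it must keep
the top allocation affordable at every price. The sampling mechanism sees almost
the whole demand curve, and only the conflict between the two objectives remains.
Table~\ref{tab:regimes} compares them.

\begin{table}[htbp]
\centering
\small
\caption{The two supply regimes}
\label{tab:regimes}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.21\textwidth}
                   >{\raggedright\arraybackslash}p{0.34\textwidth}
                   >{\raggedright\arraybackslash}p{0.34\textwidth}@{}}
\toprule
& Arbitrary supply & Large supply \\
\midrule
Information used & Bids below the current price & Bids in the other half \\
Object computed & Envy-free surplus $u(t)$ & Schedule for both $T$ and $Z$ \\
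Implementation & Clinching with a floor & Random sampling \\
Previous ratio & $e/(e-1)\approx1.582$ & $e/(e-1)\approx1.582$ \\
New ratio & $1.52$ & $\gamma+O(K^{-1/3})$ \\
Lower bound & $\gamma\approx1.1416$ & $\gamma\approx1.1416$ \\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and conclusion}\label{sec:conclusion}

This paper identifies the cost of truthfulness in large budget-constrained
markets. A mechanism must use one schedule both for the market and for an
exceptional agent, and the best compromise loses exactly the factor $\gamma$ in the
worst case. With arbitrary supply, a floor added to clinching lowers the best known
ratio from $e/(e-1)$ to $1.52$.

The question of \citet{Ha2026} is thereby settled in the large-supply limit, but not
for each fixed supply. When only a few ranks matter, a single report can change the
appropriate schedule, and this may impose a loss beyond $\gamma$. Our error term is
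also conservative: the bound of Theorem~\ref{thm:sampling} improves on $1.52$ only
when $K$ is of the order of $10^5$. Natural next steps are to find the exact ratio
for a single item and the best ratio among ascending auctions.

\appendix
\section{Proofs for arbitrary supply}\label{app:arbitrary}

\subsection{Proof of Lemma~\ref{lem:floor}}

\begin{proof}
Let $t_0>0$ solve $u(t_0)=cB$. It exists because the free equal split gives
$u(t)\geq tW_n/n$. Agents with $v_i\leq t_0$ have $f(v_i)=0$, and $W_m$ is
nondecreasing, so we may assume that $v_m>t_0$. Choose units of quantity and money
so that $W_m/m=1$ and $B=1$. We must show that
\begin{equation}\label{eq:floorgoal}
\frac1m\sum_{i=1}^mu'_-(v_i)\leq1+c .
\end{equation}
Let $z_0=u'_+(t_0)$ and $z_1=u'_-(v_1)$. If $z_1\leq1$, there is nothing to prove,
so assume $z_1>1$. Define $N(z)=\#\{i\leq m:u'_-(v_i)>z\}$. The left side of
\eqref{eq:floorgoal} equals $\int_0^{z_1}N(z)\dd z/m$.

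\emph{Step 1: a bound on $N(z)$.}
Let $u^*(z)=\sup_{t\geq0}\{tz-u(t)\}$. If $z$ is a subgradient of $u$ at $t>0$, then
some maximizer in \eqref{eq:u} has $x_1=z$ and payment $u^*(z)\in[0,1]$. Its
increments $y_j=x_j-x_{j+1}$ vanish whenever $v_{j+1}>t$, and feasibility gives
\begin{equation}\label{eq:floorsupply}
\sum_j\min\{j,m\}\,y_j\leq m .
\end{equation}
An increment with price $v_{j+1}\leq t_0$ has $j\geq m$. Taking $(t,z)=(t_0,z_0)$ in
\eqref{eq:floorsupply} therefore gives $z_0\leq1$.

Now take $z\in(1,z_1)$ and a point $t>t_0$ at which $z$ is a subgradient. The agents
counted by $N(z)$ have values above $t$, so every positive increment has
$j\geq N(z)$. The increments with price above $t_0$ sum to at most $u^*(z)/t_0$, and
all others have $j\geq m$. Thus, \eqref{eq:floorsupply} gives
$mz-(m-N(z))u^*(z)/t_0\leq m$, or
\begin{equation}\label{eq:Nbound}
\frac{N(z)}m\leq1-\frac{t_0(z-1)}{u^*(z)} .
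\end{equation}

\emph{Step 2: a chord bound.}
The function $u^*$ is convex, with $u^*(z_0)=t_0z_0-c\geq0$ and
$t_0z_1-c\leq u^*(z_1)\leq1$. On $[z_0,z_1]$, it lies below the line through
$(z_0,t_0z_0-c)$ and $(z_1,1)$. Write this line as $Q+\sigma(z-1)$. Then
$\sigma\geq t_0$, $Q\in[0,1)$, and $z_1-1=(1-Q)/\sigma$. Define
\[
d:=\sigma-Q=c+(\sigma-t_0)z_0>0 .
\]
We have $t_0d-c\sigma=(\sigma-t_0)(t_0z_0-c)\geq0$, so $t_0/\sigma\geq c/d$. Using
$N(z)\leq m$ on $[0,1]$ and \eqref{eq:Nbound} on $(1,z_1)$ yields
\begin{align*}
\frac1m\int_0^{z_1}N(z)\dd z-1
&\leq\int_0^{(1-Q)/\sigma}\Bigl(1-\frac{t_0s}{Q+\sigma s}\Bigr)\dd s
=\frac{1-Q}\sigma-\frac{t_0}{\sigma^2}(1-Q+Q\ln Q)\\
&\leq\frac1{d+Q}\Bigl[1-Q-\frac cd(1-Q+Q\ln Q)\Bigr],
\end{align*}
where $0\ln0=0$ and we used $1-Q+Q\ln Q\geq0$. The last expression is at most $c$ if
and only if
\[
cd^2-d+c+Q\bigl[(1+c)d-c+c\ln Q\bigr]\geq0 .
\]
The minimum of the final term over $Q\geq0$ is $-ce^{-(1+c)d/c}$. With $c=13/25$, it
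therefore suffices to prove that
\[
\psi(d):=(13d^2-25d+13)\,e^{38d/13}\geq13
\qquad\text{for all }d\geq0 .
\]

\emph{Step 3: the scalar inequality.}
The derivative $\psi'$ has the sign of $494d^2-612d+169$. This quadratic is positive
at $0$, negative at $0.82$, and positive at $0.83$. Hence the minimum of $\psi$ is
attained at $0$ or in $[0.82,0.83]$. We have $\psi(0)=13$. On $[0.82,0.83]$, the first
factor of $\psi$ exceeds $1.2$ and the second exceeds $10.9$, so $\psi>13$. This proves
\eqref{eq:floorgoal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clock}}

\begin{proof}
Since $X_\ell\geq f$ in every stage,
\begin{equation}\label{eq:Ubound}
U(t)\geq\int_0^tf(s)\dd s\geq\rho\bigl(u(t)-cB\bigr).
\end{equation}
The quantity $tu'_-(t)-u(t)$ is the payment of a maximizer in \eqref{eq:u}, so it is at
most $B$. Because $1-\rho c=\rho$, it follows that
\begin{equation}\label{eq:fA}
f(t)\leq\rho\,\frac{u(t)+B}t\leq A(t)
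\qquad\text{for }t>0 .
\end{equation}

\emph{Step 1: invariants.}
We show by downward induction on $\ell$ that, throughout stage $\ell$,
\begin{equation}\label{eq:invariants}
R_\ell\leq W_\ell,
\qquad
X_\ell(t)\leq\frac{R_\ell}\ell\leq A(t).
\end{equation}
At the start of stage $n$, we have $R_n=W_n$ and $A=\infty$. For $\ell<n$, the last two
terms of \eqref{eq:clock} at the end of stage $\ell+1$ give $R_\ell\leq W_\ell$ and
$R_\ell\leq\ell A(v_{\ell+1})$. Within stage $\ell$,
\[
tA'(t)=X_\ell(t)-A(t)\geq R_\ell-\ell A(t)
\qquad\text{a.e.},
\]
so $t^\ell(A(t)-R_\ell/\ell)$ is nondecreasing. Hence $A(t)\geq R_\ell/\ell$ throughout
the stage.

It remains to bound each term of \eqref{eq:clock} by $R_\ell/\ell$. For $\ell<n$, the
induction hypothesis gives $x_{\ell+1}\leq R_{\ell+1}/(\ell+1)$, and therefore
\begin{equation}\label{eq:share}
x_{\ell+1}\leq\frac{R_{\ell+1}}{\ell+1}\leq\frac{R_\ell}\ell .
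\end{equation}
For $\ell=n$, the first term is zero. The third term is at most $R_\ell/\ell$ because
$W_{\ell-1}\geq(\ell-1)W_\ell/\ell\geq(\ell-1)R_\ell/\ell$. The fourth is at most
$R_\ell/\ell$ because $A(t)\geq R_\ell/\ell$. These bounds and \eqref{eq:fA} already show
that $X_\ell\leq A$. Thus, $A$ is nonincreasing in this stage and in all earlier ones.

To bound the floor, let $m\geq\ell$ be the smallest index such that $R_m=W_m$ or
$R_m=mA(v_{m+1})$. The index $n$ qualifies, so $m$ exists. If $R_m=mA(v_{m+1})$, then
\eqref{eq:fA} and \eqref{eq:share} give
\[
f(t)\leq A(t)\leq A(v_{m+1})=\frac{R_m}m\leq\frac{R_\ell}\ell .
\]

Suppose instead that $R_m=W_m$. Then $x_{m+1}\leq w_{m+1}$: both are zero if $m=n$, and
otherwise $x_{m+1}=R_{m+1}-W_m\leq W_{m+1}-W_m$. For $\ell<i\leq m$, minimality of $m$
implies that $x_i$ equals neither of the last two terms of \eqref{eq:clock}. Since $f$ is
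nondecreasing, $x_i=\max\{x_{m+1},f(v_i)\}$. Let $h$ be the number of indices $i\leq m$
with $f(v_i)>x_{m+1}$. By Lemma~\ref{lem:floor},
\[
\ell f(t)+\sum_{i=\ell+1}^mx_i
\leq\sum_{i=1}^m\max\{x_{m+1},f(v_i)\}
\leq W_h+(m-h)w_{m+1}
\leq W_m .
\]
As $R_\ell=W_m-\sum_{i=\ell+1}^mx_i$, we again obtain $f(t)\leq R_\ell/\ell$. This proves
\eqref{eq:invariants}.

\emph{Step 2: feasibility and incentives.}
Because $A$ is nonincreasing, holdings are nondecreasing within each stage. They are
nondecreasing across stages by the first term of \eqref{eq:clock}. The allocation is
therefore sorted and nonnegative. In stage $1$, \eqref{eq:clock} and
\eqref{eq:invariants} give $x_1=R_1$, so
\begin{equation}\label{eq:prefix}
\sum_{i=1}^jx_i=R_j\leq W_j
\qquad\text{for every }j .
\end{equation}
The function $U$ is convex and nonnegative, with $U(0)=0$ and subgradient $x_\ell$ at
$v_\ell$. Hence $p_\ell\geq0$, and agent $\ell$ obtains $U(v_\ell)\geq0$. The inequality
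$X_\ell\leq A$ gives $p_\ell\leq B$. If agent $i$ took the outcome of agent $j$, she would
obtain $U(v_j)+(v_i-v_j)x_j\leq U(v_i)$, so there is no envy.

Fix the reports of all agents but one. Until she leaves, the run does not depend on her
report, because $f(t)$ depends only on bids strictly below $t$. Her report thus selects a
point of a fixed convex function $U$ and a subgradient at that point. The subgradient
inequality just used shows that truthful reporting is optimal.

\emph{Step 3: welfare.}
Fix $\bx^*\in\Xcal(\bv)$ and $j\leq n$, and let $\overline x=\frac1j\sum_{i\leq j}x_i^*$.
Form $\bv'$ by raising the $j$ highest values to $H>v_1$. Stages $n,\ldots,j+1$ are the
same for $\bv$ and $\bv'$, so $R_j$ is the same as well. Replace the first $j$ coordinates
of $\bx^*$ by $\overline x$. The new allocation is sorted and feasible. Its payment at
$\bv'$ is
\[
v_{j+1}(\overline x-x^*_{j+1})+\sum_{i>j}v_{i+1}(x_i^*-x_{i+1}^*),
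\]
which is at most the payment of $\bx^*$ at $\bv$. Hence $u(H)\geq H\overline x-B$ for the
profile $\bv'$. In the run on $\bv'$, holdings are at most $R_j/j$ through the end of
stage $j$, when the price is $H$. By \eqref{eq:Ubound},
\[
\frac{HR_j}j\geq U(H)\geq\rho\bigl(H\overline x-(1+c)B\bigr).
\]
Letting $H\to\infty$ gives $R_j\geq\rho j\overline x$. In view of \eqref{eq:prefix}, this
is the stated inequality. Multiplying it by $v_j-v_{j+1}\geq0$ and summing over $j$ gives
the welfare bound.
\end{proof}

\section{Proofs for large supply}\label{app:large}

Throughout this appendix, $\lambda=1/\gamma$.

\subsection{Proof of Lemma~\ref{lem:ironing}}

\begin{proof}
For (i), move all mass above $n$ to $n$, and split each remaining atom between the two
neighboring integers so as to preserve its mean. The function $S$ is linear between
integers and constant above $n$, so $T$ and $Z$ do not change. The payment does not rise,
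because $v(q)=v(\lfloor q\rfloor)\geq v(\lceil q\rceil)$. Admissibility is preserved
because $q\mapsto\min\{q,z\}$ is concave and nondecreasing.

For (ii), on $\{0,\ldots,n\}$ we can write
\begin{equation}\label{eq:concaverep}
H(q)=c_0+\sum_{z=1}^nc_z\min\{q,z\},
\qquad c_0,\ldots,c_n\geq0 .
\end{equation}
Admissibility gives $\int H\dd y\leq c_0w_1+\sum_zc_zW_z$. This bound equals
$\sum_k\Delta_kH(k)$, since $\sum_k\Delta_k=w_1$ and $\sum_k\Delta_k\min\{k,z\}=W_z$.

For (iii), part (i) reduces the maximization to a finite linear program in
$y_0,\ldots,y_n\geq0$. Its constraints are $P(y)\leq B$, $T(y)\leq w_1$, and
$\sum_j\min\{j,z\}y_j\leq W_z$ for $z=1,\ldots,n$. Let $\mu,c_0,\ldots,c_n$ be optimal
multipliers, and define $C$ on $[0,\infty)$ by the right side of \eqref{eq:concaverep}.
Strong duality gives the value formula, and dual feasibility gives $C\geq a+S-\mu v$ at
$0,\ldots,n$. The function $a+S-\mu v$ is affine on each interval $[j,j+1)$, jumps only
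upward, and is constant on $[n,\infty)$. The inequality therefore holds for all $q\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

We begin with the inequality that produces $\gamma$.

\begin{lemma}\label{lem:core}
Let $\mu,V>0$, let $g:[0,\infty)\to[0,V]$ be nonincreasing, and put $s(q)=\int_0^qg$ and
$\varphi=\mu(V-g)+s$. Let $C\geq\varphi$ be concave. If $0\leq q_0\leq q_1\leq q_2$ and
$q_1=(1-\theta)q_0+\theta q_2$ with $\theta\in[0,1]$, then
\begin{equation}\label{eq:core}
\lambda\mu\bigl[V-(1-\theta)g(q_0)-\theta g(q_2)\bigr]
+\lambda s(q_1)-(1-\lambda)\mu g(q_1)
\leq C(q_1).
\end{equation}
\end{lemma}

\begin{proof}
If $q_1\in\{q_0,q_2\}$ or $g(q_0)=0$, the left side is at most
$\lambda\varphi(q_1)\leq C(q_1)$. Otherwise, let $d=q_1-q_0$ and $g_0=g(q_0)$, and define
\[
h(x)=\frac{g(q_0+xd)}{g_0},
\qquad
F(x)=\int_0^xh,
\qquad
a=\frac\mu d,
\qquad
M=\frac{C(q_1)-\varphi(q_0)}{g_0d}.
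\]
The function $x\mapsto[C(q_0+xd)-\varphi(q_0)]/(g_0d)$ is concave, is nonnegative at zero,
and equals $M$ at one. It is therefore at most $Mx$ for $x\geq1$. Since $C\geq\varphi$,
\begin{equation}\label{eq:constraint}
a\bigl(1-h(x)\bigr)+F(x)\leq Mx
\qquad\text{for }x\geq1 .
\end{equation}
Put $\sigma=F(1)$ and $J=\theta(1-h(1/\theta))\in[0,1]$. The left side of \eqref{eq:core}
equals
\[
\lambda\varphi(q_0)+g_0d\bigl[\lambda(aJ+\sigma)-(1-\lambda)ah(1)\bigr].
\]
As $\varphi(q_0)\geq0$, it suffices to prove that
\begin{equation}\label{eq:coregoal}
\lambda(aJ+\sigma)\leq M+(1-\lambda)ah(1).
\end{equation}

Define $p$ by $M+ap=a+\sigma$. By \eqref{eq:constraint} at $x=1$ and monotonicity of $h$,
we have $p\leq h(1)\leq\sigma\leq1$. If $p\leq0$, then $M\geq a+\sigma$ and
\eqref{eq:coregoal} holds. Assume $p>0$. Since $h(1)\geq p$, it is enough to show that
\begin{equation}\label{eq:coregoal2}
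aJ+\sigma+ap\leq\gamma(a+\sigma).
\end{equation}

For $x\geq1$, let
\[
h_0(x)=M-(M-p)e^{(x-1)/a},
\qquad
F_0(x)=\sigma+\int_1^xh_0 .
\]
This pair satisfies \eqref{eq:constraint} with equality. Subtracting gives
$a(h-h_0)\geq F-F_0$. Hence $e^{-x/a}(F-F_0)$ is nondecreasing. It vanishes at $x=1$, so
$F\geq F_0$, and therefore $h\geq h_0$ on $[1,\infty)$.

If $p=1$, then $\sigma=M=1$ and $h_0\equiv1$. Thus, $J=0$ and \eqref{eq:coregoal2} holds.
If $p<1$, then $M-p\geq M-\sigma=a(1-p)>0$. Define
\[
\tau=\ln\frac M{M-p}>0,
\qquad
L=1+a\tau .
\]
The function $1-h_0$ is convex and takes the values $1-p$ at $x=1$ and $1$ at $x=L$. It
follows that $1-h(x)\leq x\max\{1-p,1/L\}$ on $[1,L]$. The same bound holds for $x\geq L$
because $h\geq0$. Hence $J\leq\max\{1-p,1/L\}$.

If $J\leq1-p$, then \eqref{eq:coregoal2} is immediate. Otherwise $J\leq1/L$. The identities
$a+\sigma=M+ap$ and $p=M(1-e^{-\tau})$ give
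\[
\frac p{a+\sigma}=\frac1{1+a}\left[1-\frac1{(1+a)e^\tau-a}\right].
\]
Using $\sigma\leq1$, we conclude that
\[
\frac{aJ+\sigma+ap}{a+\sigma}
\leq1+a\left[\frac p{a+\sigma}-\frac{1-1/L}{1+a}\right]
=1+\frac a{1+a}\left[\frac1{1+a\tau}-\frac1{(1+a)e^\tau-a}\right]
\leq\gamma .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:ironing}(i), the attainable pairs $(T,Z)$ form a compact convex set. If no
such pair dominates $(\lambda T^*,\lambda Z^*)$, a line with nonnegative normal strictly
separates this set from the pairs that do. By compactness, the normal can be taken strictly
positive. It therefore suffices to prove, for every $a>0$, that
\begin{equation}\label{eq:weighted}
\lambda(aT^*+Z^*)\leq\max_{y\text{ admissible}}\{aT(y)+Z(y)\}.
\end{equation}
Take $\mu$ and $C$ from Lemma~\ref{lem:ironing}(iii). We may assume $\mu>0$, since we can
replace $\mu$ by $\mu+\varepsilon$ and let $\varepsilon\downarrow0$ at the end.

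\emph{Step 1: capping the values.}
Let $V>0$ be the unique solution of $\mu V=a+\sum_i(v_i-V)^+$, and let
$G=\sum_i(v_i-V)^+$. Put
\[
g(q)=\min\{v(q),V\},
\qquad
s(q)=\int_0^qg,
\qquad
\varphi=\mu(V-g)+s .
\]
Then $S\leq G+s$. Let $q_V$ be the number of values above $V$. For $q\geq q_V$, we have
$S=G+s$ and $g=v$, so $\varphi=a+S-\mu v\leq C$. For $q<q_V$, we have $\varphi(q)=Vq$. This
is also at most $C(q)$, because $C$ is concave, $C(0)\geq0$, and
$C(q_V)\geq\varphi(q_V)\geq Vq_V$. Thus, $C\geq\varphi$ everywhere.

\emph{Step 2: dividing the multiplier.}
Let $\mu_1=\lambda a/V$ and $\mu_2=\mu-\mu_1=(1-\lambda)\mu+\lambda G/V\geq0$. Define
\[
\alpha=\lambda\mu(V-g),
\qquad
\beta=\lambda s-(1-\lambda)\mu g .
\]
Since $v\geq g$ and $S\leq G+s$,
\begin{equation}\label{eq:split}
\lambda a-\mu_1v\leq\frac a{\mu V}\,\alpha,
\qquad
\lambda S-\mu_2v\leq\frac G{\mu V}\,\alpha+\beta .
\end{equation}
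Let $\widehat\alpha$ and $\widehat\beta$ be the least concave majorants on $[0,n]$ of the
points $(j,\alpha(j))$ and $(j,\beta(j)^+)$, $j=0,\ldots,n$. Both sequences are nonnegative
and nondecreasing, so their majorants are as well. Choose admissible schedules on
$\{0,\ldots,n\}$ that attain $T^*$ and $Z^*$, and integrate the two inequalities in
\eqref{eq:split} against them, respectively. Both payments are at most $B$, and
$a+G=\mu V$. Lemma~\ref{lem:ironing}(ii) therefore gives
\begin{equation}\label{eq:twohulls}
\lambda(aT^*+Z^*)
\leq\mu B+\sum_{k=1}^n\Delta_k\bigl(\widehat\alpha(k)+\widehat\beta(k)\bigr).
\end{equation}

\emph{Step 3: the two majorants fit under $C$.}
Call an integer $k\in[0,n]$ a contact point if $\widehat\alpha(k)=\alpha(k)$ or
$\widehat\beta(k)=\beta(k)^+$. The endpoints are contact points, and both majorants are affine
between consecutive contact points. Since $C$ is concave, it suffices to check
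$\widehat\alpha+\widehat\beta\leq C$ at contact points.

Suppose first that $\widehat\alpha(k)=\alpha(k)$. The concave function $\lambda s$ dominates
$\beta^+$, so $\widehat\beta(k)\leq\lambda s(k)$. The sum is then at most
$\lambda\varphi(k)\leq C(k)$.

Suppose next that $\widehat\beta(k)=\beta(k)^+$. If $\beta(k)\leq0$, the sum is
$\widehat\alpha(k)$. This is at most $C(k)$, because $C$ is a concave majorant of $\alpha$. If
$\beta(k)>0$, write $\widehat\alpha(k)=(1-\theta)\alpha(q_0)+\theta\alpha(q_2)$ with
$q_0\leq k\leq q_2$ and $k=(1-\theta)q_0+\theta q_2$. The sum is then the left side of
\eqref{eq:core} with $q_1=k$, and Lemma~\ref{lem:core} bounds it by $C(k)$.

Substituting into \eqref{eq:twohulls} and using Lemma~\ref{lem:ironing}(iii) proves
\eqref{eq:weighted}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
\emph{Step 1: the prior.}
Fix $a,\tau>0$ and $\varepsilon\in(0,1)$. Let
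\[
D=(1+a)e^\tau-a,
\qquad
p=1-\frac1D,
\qquad
M=1+\frac aD,
\qquad
L=1+a\tau .
\]
Define $g(q)=1$ on $[0,1)$ and $g(q)=M-(M-p)e^{(q-1)/a}$ on $[1,L]$. Then $g$ is nonincreasing
and right-continuous, with $g(1)=p$ and $g(L)=0$. Moreover, $M+ap=1+a$ and
\begin{equation}\label{eq:certificate}
a+\int_0^qg\leq ag(q)+Mq
\qquad\text{for }q\in[0,L].
\end{equation}
Indeed, \eqref{eq:certificate} holds on $[0,1)$ because $M\geq1$. On $[1,L]$, the two sides
agree at $q=1$ and have the same derivative.

Choose units so that the total supply is $n/L$ and the budget is $p$. For large $n$, every
positive weight then exceeds $2$. Hence any allocation with entries in $[0,2]$ and total at
most $n/L$ is feasible. Draw values independently. With probability $\varepsilon/n$, a value
equals $H=an/(L\varepsilon)$. Otherwise, it equals $g(Q)$, where $Q$ is uniform on $[0,L]$. We
take $n$ large enough that $H>1$.

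\emph{Step 2: the welfare of a truthful mechanism.}
Let $X(t)$ be the interim allocation from reporting $t$, averaged over agents. Truthfulness
makes $X$ nondecreasing. Payments lie in $[0,p]$, so the envelope formula gives
\[
p\geq\int_0^H\bigl(X(H)-X(t)\bigr)\dd t=\int_0^{X(H)}\theta(z)\dd z,
\]
where $\theta(z)$ is the length of $\{t\in[0,H]:X(t)\leq z\}$. Let $q(z)$ be the length of the
initial interval $\{q\in[0,L]:X(g(q))>z\}$. For $q>q(z)$, we have $X(g(q))\leq z$ and hence
$g(q)\leq\theta(z)$. Right-continuity and $g(L)=0$ therefore give $g(q(z))\leq\theta(z)$.
Feasibility gives
\[
\int_0^{X(H)}q(z)\dd z=\int_0^LX(g(q))\dd q\leq\frac1{1-\varepsilon/n}.
\]
By \eqref{eq:certificate}, expected welfare multiplied by $L/n$ is at most
\begin{align*}
aX(H)+\int_0^Lg(q)X(g(q))\dd q
&=\int_0^{X(H)}\Bigl(a+\int_0^{q(z)}g\Bigr)\dd z\\
&\leq ap+\frac M{1-\varepsilon/n}
=1+a+o(1).
\end{align*}

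\emph{Step 3: the benchmark.}
With probability at least $1-\varepsilon$, no value equals $H$. Conditional on this event, the
number $N$ of values equal to one satisfies $N/n\to1/L$ in probability. When $N\geq K$, give
each of these agents $\min\{1,n/(LN)\}$ and give the others nothing. All other values are at
most $p$, so the payment is at most $p$. The welfare is $\min\{N,n/L\}$.

With probability at least $\varepsilon(1-\varepsilon)$, exactly one value equals $H$. In that
event, give everyone $1/L-Kp/n$ and give the $K$ highest agents an additional $p$. Since
$v_{K+1}\leq1$, the payment is at most $p$. The welfare is at least $H(p+1/L-Kp/n)$.

Both allocations treat the $K$ highest agents alike. Consequently,
\[
\frac Ln\,\E\bigl[\EFO_K(\bv)\bigr]
\geq(1-\varepsilon)\Bigl[1+a\Bigl(p+\frac1L\Bigr)\Bigr]-o(1).
\]
A guarantee that holds at every profile also holds in expectation. Since
\[
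\frac{1+a(p+1/L)}{1+a}=1+\frac a{1+a}\Bigl[\frac1L-\frac1D\Bigr],
\]
we can choose $a$, $\tau$, and $\varepsilon$ so that the expected benchmark exceeds $\gamma'$
times the bound of Step 2 for all large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sampling}}

\begin{proof}
For fixed coins, each agent faces increments and prices that depend only on the other half. She
receives an increment when her bid exceeds its price and does not when her bid is lower. She pays
at most $P(\widehat y)\leq B$. Truthfulness and the bounds on payments survive averaging and
division by $\Lambda$.

For the analysis, append infinitely many agents with value zero, ranked last, and assign them to
halves by fair coins. This does not change the outcome of any real agent. Fix one half as the
sample, and let $r_1<r_2<\cdots$ be the overall ranks of its members, so that $b_t=v_{r_t}$.
Define
\[
\delta=\sup_{t\geq m}\Bigl|\frac{r_t}{2t}-1\Bigr| .
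\]
The rank $r_t$ is a sum of $t$ independent geometric variables with mean $2$ and variance $2$.
Thus, $r_t/t$ is a reverse martingale, and Doob's inequality gives $\E[\delta^2]\leq2/m$. For
$t\geq m$, the number $r_t-t$ of market agents ahead of the $t$th sample agent satisfies
\begin{equation}\label{eq:counts}
(1-2\delta)t\leq r_t-t\leq(1+2\delta)t .
\end{equation}

\emph{Step 1: feasibility.}
For every $z\geq0$,
\begin{equation}\label{eq:shift}
\int\min\{z,q+2m\}\dd\widehat y(q)\leq\Bigl(1+\frac{2m}K\Bigr)W(z).
\end{equation}
For $z\leq K$, the left side is at most $zw_1=W(z)$. For $z\geq K$, it is at most $W(z)+2mw_1$,
and $W(z)\geq Kw_1$. Now $t(q)\leq q/2+m$. By \eqref{eq:counts} and \eqref{eq:shift}, any $j$
market agents together receive at most
\[
\int\min\bigl\{j,(1+2\delta)(q/2+m)\bigr\}\dd\widehat y(q)
\leq(1+2\delta)\Bigl(1+\frac{2m}K\Bigr)\frac{W(2j)}2 .
\]
Let $\delta'$ be the analogue of $\delta$ for the other half. Consider a set of agents with $j$
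members in one half and $j'$ in the other. By concavity of $W$, it receives at most
$(1+2\max\{\delta,\delta'\})(1+2m/K)W(j+j')$. Since
\[
\E[\max\{\delta,\delta'\}]\leq\bigl(\E[\delta^2]+\E[\delta'^2]\bigr)^{1/2}\leq\frac2{\sqrt m},
\]
the averaged allocation is feasible after division by $\Lambda$.

\emph{Step 2: the estimated optima.}
Condition on $(r_t)_{t\geq m}$. This fixes $\delta$, $\widehat{\bv}$, and $\widehat y$. Suppose
that $\delta<1/2$. Let $\widehat S$, $\widehat T^*$, and $\widehat Z^*$ refer to the estimated
profile. For the true profile, define
\[
G=\sum_i(v_i-b_m)^+,
\qquad
S^\circ(q)=\int_0^q\min\{v(z),b_m\}\dd z .
\]
Let $y^*$ be the schedule of an allocation that attains $\EFO(\bv)$, and put
$Z^\circ=\int S^\circ\dd y^*$. Since $S\leq G+S^\circ$,
\begin{equation}\label{eq:decomposition}
\EFO(\bv)\leq G\,T(y^*)+Z^\circ .
\end{equation}
Form $y'$ by moving each atom of $y^*$ from $j$ to $j/(1-\delta)$ and multiplying its mass by
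$1-\delta$. The supply constraints are preserved. For $q=j/(1-\delta)$, we have
$r_{t(q)}\geq2t(q)(1-\delta)>j$, so $\widehat v(q)=v_{r_{t(q)}}\leq v_{j+1}$. Hence $y'$ is
admissible for $\widehat{\bv}$.

Let $\kappa=(1+\delta)(1+1/m)$. We claim that $\widehat v(q)\geq\min\{v(\kappa q),b_m\}$ for all
$q\geq0$. This is clear when $t(q)=m$. When $t(q)>m$, we have $2t(q)\leq(1+1/m)q$, so
$r_{t(q)}\leq\kappa q$ and $\widehat v(q)\geq v(\kappa q)$. Integrating gives
$\widehat S(q)\geq S^\circ(\kappa q)/\kappa\geq S^\circ(q)/\kappa$. Evaluating $y'$ now yields
\begin{equation}\label{eq:estimated}
\widehat T^*\geq(1-\delta)T(y^*),
\qquad
\widehat Z^*\geq\frac{1-\delta}\kappa\,Z^\circ .
\end{equation}

\emph{Step 3: realized welfare.}
Split each value into $(v_i-b_m)^+$ and $\min\{v_i,b_m\}$. A market agent with $v_i>b_m$ receives
every increment, and hence $T(\widehat y)$ in total. Given $(r_t)_{t\geq m}$, each of the first
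$r_m-1$ agents is in the market with probability
\[
1-\frac{m-1}{r_m-1}\geq1-\frac m{r_m}\geq\frac{1-2\delta}{2(1-\delta)} .
\]
By Theorem~\ref{thm:two} and \eqref{eq:estimated}, the first parts of the values contribute at
least $\frac\lambda2(1-2\delta)G\,T(y^*)$ in conditional expectation.

For the second parts, fix an atom $q$ and let $t=t(q)$. By \eqref{eq:counts}, the capped values of
the market agents who receive this increment sum to at least
\[
\sum_{j=m}^{t-1}(b_j-b_{j+1})(r_j-j)+b_t(r_t-t)
\geq\frac{1-2\delta}2\,\widehat S(2t)
\geq\frac{1-2\delta}2\,\widehat S(q).
\]
Integrating against $\widehat y$, and using Theorem~\ref{thm:two} and \eqref{eq:estimated}, shows
that the second parts contribute at least
$\frac\lambda2(1-2\delta)(1-\delta)Z^\circ/\kappa$. By \eqref{eq:decomposition}, the conditional
expected welfare of the market is therefore at least
\[
\frac\lambda2\,\frac{(1-2\delta)(1-\delta)}{(1+\delta)(1+1/m)}\,\EFO(\bv)
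\geq\frac\lambda2\Bigl(1-4\delta-\frac1m\Bigr)\EFO(\bv).
\]
The last bound also holds when $\delta\geq1/2$, because it is then nonpositive.

Add the two halves, use $\E[\delta]\leq\sqrt{2/m}$, and divide by $\Lambda$. The welfare of the
mechanism is at least
\[
\lambda\Bigl(1-\frac{4\sqrt2+4}{\sqrt m}-\frac1m-\frac{2m}K\Bigr)\EFO(\bv)
\geq\lambda\Bigl(1-\frac{11}{\sqrt m}-\frac{2m}K\Bigr)\EFO(\bv).
\]
For $K\geq3$, our choice of $m$ gives $11/\sqrt m\leq8K^{-1/3}$ and $2m/K\leq5K^{-1/3}$. For
$K\leq2$, the stated guarantee is nonpositive and holds trivially.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:units} and \ref{cor:positions}}

\begin{proof}
For Corollary~\ref{cor:units}, the lower bound is Theorem~\ref{thm:lower} with $K=1$. If
$n\leq k$, serving everyone for free is optimal. If $n>k$, the upper bounds follow from
Theorem~\ref{thm:clock} and from Theorem~\ref{thm:sampling} with $K=k$.

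For Corollary~\ref{cor:positions}, the lower bound is again Theorem~\ref{thm:lower}. For the upper
bound, let $\overline{\bw}$ be obtained by replacing each of the first $K$ weights by $W_K/K$. Every
allocation that is feasible for $\overline{\bw}$ is feasible for $\bw$. Conversely, every sorted
allocation that is feasible for $\bw$ and has $x_1=\cdots=x_K$ is feasible for $\overline{\bw}$.
Hence the benchmark $\EFO$ for $\overline{\bw}$ is at least the benchmark $\EFO_K$ for $\bw$.
Applying Theorem~\ref{thm:sampling} to $\overline{\bw}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ausubel(2004)]{Ausubel2004}
Ausubel, L.~M. (2004). An efficient ascending-bid auction for multiple objects.
\emph{American Economic Review}, 94(5), 1452--1475.

\bibitem[Devanur et~al.(2013)]{DevanurHaHartline2013}
Devanur, N.~R., Ha, B.~Q., and Hartline, J.~D. (2013). Prior-free auctions for budgeted agents.
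In \emph{Proceedings of the 14th ACM Conference on Electronic Commerce}, 287--304. arXiv:1212.5766.

\bibitem[Devanur et~al.(2015)]{DevanurHartlineYan2015}
Devanur, N.~R., Hartline, J.~D., and Yan, Q. (2015). Envy freedom and prior-free mechanism design.
\emph{Journal of Economic Theory}, 156, 103--143.

\bibitem[Dobzinski et~al.(2012)]{DobzinskiLaviNisan2012}
Dobzinski, S., Lavi, R., and Nisan, N. (2012). Multi-unit auctions with budget limits.
\emph{Games and Economic Behavior}, 74(2), 486--503.

\bibitem[Dobzinski and Paes Leme(2014)]{DobzinskiPaesLeme2014}
Dobzinski, S., and Paes Leme, R. (2014). Efficiency guarantees in auctions with budgets.
In \emph{Proceedings of the 41st International Colloquium on Automata, Languages, and Programming},
392--404.

\bibitem[El-Yaniv et~al.(2001)]{ElYanivEtAl2001}
El-Yaniv, R., Fiat, A., Karp, R.~M., and Turpin, G. (2001). Optimal search and one-way trading online
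algorithms. \emph{Algorithmica}, 30(1), 101--139.

\bibitem[Feng and Hartline(2018)]{FengHartline2018}
Feng, Y., and Hartline, J.~D. (2018). An end-to-end argument in mechanism design (prior-independent
auctions for budgeted agents). In \emph{Proceedings of the 59th IEEE Symposium on Foundations of
Computer Science}.

\bibitem[Goel et~al.(2015)]{GoelMirrokniPaesLeme2015}
Goel, G., Mirrokni, V., and Paes Leme, R. (2015). Polyhedral clinching auctions and the AdWords
polytope. \emph{Journal of the ACM}, 62(3), 18:1--18:27.

\bibitem[Goldberg et~al.(2006)]{GoldbergEtAl2006}
Goldberg, A.~V., Hartline, J.~D., Karlin, A.~R., Saks, M., and Wright, A. (2006). Competitive auctions.
\emph{Games and Economic Behavior}, 55(2), 242--269.

\bibitem[Ha(2026)]{Ha2026}
Ha, B.~Q. (2026). Hyperbolic budget clinching. arXiv:2612.39433.

\bibitem[Kleiner et~al.(2021)]{KleinerMoldovanuStrack2021}
Kleiner, A., Moldovanu, B., and Strack, P. (2021). Extreme points and majorization: Economic
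applications. \emph{Econometrica}, 89(4), 1557--1593.

\bibitem[Laffont and Robert(1996)]{LaffontRobert1996}
Laffont, J.-J., and Robert, J. (1996). Optimal auction with financially constrained buyers.
\emph{Economics Letters}, 52(2), 181--186.

\bibitem[Liu and Lu(2026)]{LiuLu2026}
Liu, B., and Lu, J. (2026). Optimal grading: A unified approach. arXiv:2608.23407.

\bibitem[Maskin(2000)]{Maskin2000}
Maskin, E.~S. (2000). Auctions, development, and privatization: Efficient auctions with
liquidity-constrained buyers. \emph{European Economic Review}, 44(4--6), 667--681.

\bibitem[Myerson(1981)]{Myerson1981}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 58--73.

\end{thebibliography}

\end{document}
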